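\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\fe}{f_{\rm ext}}
\newcommand{\dm}{\Delta\mu}
\newcommand{\DW}{\Delta W}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The Exact Efficiency Limit of Two-State Isothermal Ratchets at Any Distance from Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest efficiency that a chemically driven two-state ratchet can have at a given temperature and a given chemical potential difference $\dm$. The optimization runs over all potential shapes, all position-dependent transition rates and all loads. The answer is the maximum of an elementary function of one variable. The potentials enter it only through the smallest and the largest value of their difference, and it takes the Kedem--Caplan form as $\dm\to0$. We obtain from it a necessary and sufficient condition for the best efficiency to occur away from equilibrium, and show that a single device can be almost perfectly efficient under strong driving and almost useless in linear response. We also find the exact limit for fuel synthesis, which is possible only if the difference of the potentials varies by more than $\dm$.
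\end{abstract}

\maketitle

\section{Introduction}

A motor protein works at constant temperature $T$, and each fuel molecule supplies it with a free energy $\dm$ many times larger than $T$ (we set $k_B=1$). Linear response theory therefore says little about its efficiency. The standard minimal model for this situation is the two-state ratchet, in which a chemical reaction switches an overdamped particle between two periodic potentials \cite{prost94,rmp97}.

Parmeggiani, J\"ulicher, Ajdari and Prost \cite{parm99} solved this model numerically for three choices of potentials and rates. They found that the efficiency can peak at a finite $\dm$, with values near $50\%$, well above the linear response value. They also found that the linear response efficiency can be non-monotonic in $T$, and that a ratchet with one flat potential performed poorly. Examples cannot decide which of these features belong to the model and which to the chosen functions, or how much room for improvement is left.

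Later work has approached this question from two sides. The first is the study of particular designs. The usual on-off ratchet is inefficient \cite{parr98}, whereas mutually shifted potentials, proposed in Ref.~\cite{chau94}, can give efficiencies close to one \cite{makh04,roze05}. Tu and Cao \cite{tu18} explored the rates and potentials of a shifted-potential model analytically and numerically, and stressed the role of narrow transition windows. The second side is that of general inequalities. These bound the efficiency through the velocity and diffusion coefficient of the running motor \cite{piet16}, through a nonequilibrium degree of coupling \cite{vroy18}, or through the stoichiometry of its cycles \cite{bila24}. To our knowledge, neither approach has given the best efficiency attainable with a prescribed energy scale at finite $\dm$.

We solve this problem for the full two-state model of Ref.~\cite{parm99}. There are three main results:
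\begin{itemize}
\item For every $\dm$ and $T$, the supremum of the efficiency is given by Eq.~(\ref{eq:H}). It depends on the potentials only through the range of their difference. Two fast, localized transitions per period suffice to approach it, and one potential may be flat.
\item With one active and one passive pathway, this supremum is largest at a nonzero $\dm$ if and only if the midpoint of that range is positive. Its linear response value is non-monotonic in $T$ if and only if the range excludes zero.
\item The reverse process, fuel synthesis, has the exact limit (\ref{eq:Hc}). It is impossible at any load unless the width of the range exceeds $\dm$.
\end{itemize}

Section II defines the model and states the limits. Section III derives them. Section IV discusses their dependence on temperature and driving, and applies them to the examples of Ref.~\cite{parm99}. The concluding remarks describe the scope of the result. Two technical steps are given in the appendices.

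\section{Two-state ratchets: generic aspects}

\subsection{Transport equations and chemical pathways}

The motor has a position $x$ and a state $\sigma=1,2$. It moves with friction $\xi$ under a constant force $\fe$ in a potential $W_\sigma(x)$ of period $l$. We write $\DW=W_2-W_1$. The probability densities and currents obey
\begin{gather}
\partial_tP_1+\partial_xJ_1=-\sum_n I_n,\qquad
\partial_tP_2+\partial_xJ_2=\sum_n I_n,\\
J_\sigma=\xi^{-1}\left[-T\partial_xP_\sigma+(\fe-\partial_xW_\sigma)P_\sigma\right],\qquad
I_n=k_n(x)\left[e^{(n\dm-\DW)/T}P_1-P_2\right].
\end{gather}
The index $n$ counts the fuel molecules consumed when a pathway is followed from state 1 to state 2. The values $n=1,0,-1$ correspond to the pathways $\alpha,\beta,\gamma$ of Ref.~\cite{parm99}. A \emph{reaction scheme} is the set of allowed values of $n$, and has two or three elements. The potentials are piecewise smooth. The rates $k_n\ge0$ are bounded, periodic and not all zero, and are otherwise arbitrary. We take $\dm>0$, since the sign can be absorbed in $n$.

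\subsection{Velocity, fuel consumption and efficiency}

In the normalized steady state the total current $J=J_1+J_2$ is constant. The velocity and the fuel consumption rate are
\begin{equation}
v=lJ,\qquad r=\sum_n n\int_0^l I_n\,dx .
\end{equation}
The system is a motor if $\fe v<0$, and it synthesizes fuel if $r<0$. The corresponding efficiencies are
\begin{equation}
\eta=-\frac{\fe v}{r\dm},\qquad \eta_c=-\frac{r\dm}{\fe v}.
\end{equation}

\subsection{The efficiency limit}
\label{s:result}

We impose a single condition on the potentials:
\begin{equation}
W^-\le \DW(x)\le W^+ ,\qquad D\equiv W^+-W^->0,\qquad \Wb\equiv\tfrac12(W^++W^-).
\label{eq:range}
\end{equation}
Call two pathways $n<n'$ \emph{neighbors} if the scheme contains no pathway between them. For such a pair define
\begin{equation}
d=\frac{D}{2T},\qquad m=\frac{(n'-n)\dm}{2T},\qquad s=\frac{(n+n')\dm-2\Wb}{2T},
\label{eq:dms}
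\end{equation}
together with $C_\pm=\cosh(d\pm m)+\cosh s$ and
\begin{align}
V(y)&=C_+e^{-y}-C_-e^{y},\label{eq:V}\\
R(y)&=\sinh(d+m)\,e^{-y}-\sinh(d-m)\,e^{y}+2\sinh m .\label{eq:R}
\end{align}
The function $V$ vanishes at $y_0=\frac12\ln(C_+/C_-)>0$, and $R>V$ for $y\ge0$ (Appendix~\ref{a:ineq}). Set
\begin{align}
H&=\max_{0\le y\le y_0}\ \frac{y\,V(y)}{m\,R(y)},\label{eq:H}\\
H_c&=\sup_{y>0,\ R(y)<0}\ \frac{m\,R(y)}{y\,V(y)},\label{eq:Hc}
\end{align}
with $H_c=0$ if $R$ is never negative for $y>0$. By Eq.~(\ref{eq:R}), this happens exactly when $d\le m$. Let $\eta^*$ and $\eta_c^*$ be the largest values of $H$ and $H_c$ over the pairs of neighbors in the scheme. There are at most two such pairs.

\medskip
\noindent\textbf{Main result.} \emph{Fix $T$, $\dm$ and the reaction scheme. For all potentials obeying Eq.~(\ref{eq:range}), all rates and all forces,}
\begin{equation}
\eta\le\eta^*\quad\text{\emph{in the motor regime}},\qquad
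\eta_c\le\eta_c^*\quad\text{\emph{in the synthesis regime}}.
\label{eq:main}
\end{equation}
\emph{If $\eta_c^*=0$, no synthesis regime exists. Neither constant can be lowered. Both are approached with smooth potentials and finite rates, and this remains true if the amplitudes of $W_1$ and $W_2$ are limited to $\theta D$ and $(1-\theta)D$, for any $0\le\theta\le1$.}
\medskip

Here the amplitude of a potential is its maximum minus its minimum. In the optimal devices, $2yT$ is the work per period and $V/R$ is the number of periods advanced per $n'-n$ fuel molecules.

\section{Derivation of the limit}

In this section $T=1$. Put $\phi=-\fe$ and $\psi_\sigma=e^{W_\sigma}P_\sigma$. The steady state equations become
\begin{equation}
\partial_x\big(e^{\phi x}\psi_\sigma\big)=-\xi e^{\phi x+W_\sigma}J_\sigma,\qquad
dJ_2=-dJ_1=\sum_n\big(e^{n\dm}\psi_1-\psi_2\big)\,g_n(dx),
\label{eq:psi}
\end{equation}
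where $g_n(dx)=k_ne^{-W_2}dx$. In this form they also make sense for discontinuous potentials and for point masses $g_n$. We shall prove that every steady state satisfies
\begin{equation}
\lambda\,\phi lJ\le\lambda'\,r\dm\qquad\text{for }(\lambda,\lambda')=(1,\eta^*)\text{ and }(\lambda,\lambda')=(\eta_c^*,1).
\label{eq:goal}
\end{equation}
Since $\phi lJ=-\fe v$, these two inequalities give Eq.~(\ref{eq:main}), and they give $r\ge0$ when $\eta_c^*=0$. They are linear in the steady state, so its normalization plays no role.

\subsection{Reduction to fast localized transitions}
\label{s:clamp}

The ratio of $J$ to $r$ is continuous under weak convergence of the $g_n$. More precisely, $J$ and $r$ both converge in a suitable normalization (Appendix~\ref{a:cont}). It is therefore enough to prove Eq.~(\ref{eq:goal}) when transitions occur only at distinct points $x_1<\dots<x_N$ of a period, with one pathway $n_k$ and one weight $g_k>0$ at each point.

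On an interval $[x_a,x_b]$ without transitions in its interior, the currents are constant and
\begin{equation}
J_\sigma=G_\sigma\left[e^{\phi x_a}\psi_\sigma(x_a)-e^{\phi x_b}\psi_\sigma(x_b)\right],\qquad
G_\sigma^{-1}=\xi\int_{x_a}^{x_b}e^{\phi x+W_\sigma}dx .
\label{eq:G}
\end{equation}
The function $e^{\phi x}\psi_\sigma$ is monotonic there, so $\psi_\sigma$ is positive throughout if it is positive at both ends. If $J^k_\sigma$ denotes the current between $x_k$ and $x_{k+1}$, the remaining equations are
\begin{equation}
J_1^{k-1}-J_1^k=J_2^k-J_2^{k-1}=g_k\left[e^{n_k\dm}\psi_1(x_k)-\psi_2(x_k)\right].
\label{eq:node}
\end{equation}
Equations (\ref{eq:G}) and (\ref{eq:node}) form the stationary master equation of an irreducible Markov chain on the $2N$ nodes $(k,\sigma)$. Its graph consists of two rings joined by $N$ rungs.

We use the matrix-tree theorem \cite{hill66,schn76}. It states that a stationary solution is obtained by assigning to each node the sum, over all spanning trees directed toward that node, of the product of the rates in the tree. A tree uses each rung at most once. Collecting the trees that use the same set $S$ of rungs gives
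\begin{equation}
\psi=\sum_{S\ne\emptyset}\Big(\prod_{k\in S}g_k\Big)\,\psi^S ,
\label{eq:decomp}
\end{equation}
where $\psi^S$ does not depend on the weights. Every $\psi^S$ is strictly positive, because any nonempty set of rungs can be completed to a spanning tree with ring edges.

Insert Eq.~(\ref{eq:decomp}) into Eq.~(\ref{eq:node}), which is a polynomial identity in the weights, and compute the currents of $\psi^S$ from Eq.~(\ref{eq:G}). The first equality in Eq.~(\ref{eq:node}) shows that the total current of $\psi^S$ is constant. The terms of order $g_k^0$ show that both its currents are continuous at $x_k$ if $k\notin S$. The terms of order $g_k^2$ show that
\begin{equation}
\psi_2^S(x_k)=e^{n_k\dm}\,\psi_1^S(x_k)\qquad\text{for }k\in S .
\label{eq:clamp}
\end{equation}
Thus $\psi^S$ is the steady state of a device with infinitely fast transitions at the points of $S$ and no others. We call it a \emph{clamped state}, and call these points its \emph{sites}.

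Both $J$ and $r=\sum_kn_k(J_1^{k-1}-J_1^k)$ are linear in $\psi$, with coefficients independent of the weights. By Eq.~(\ref{eq:decomp}), it suffices to prove Eq.~(\ref{eq:goal}) for clamped states. This reduction is close in spirit to the mutual linearity of network currents under the change of one edge \cite{haru24}.

\subsection{Currents between two sites}

Consider a clamped state. We call the interval between consecutive sites a \emph{segment}, and the value $n_k$ the \emph{type} of a site. Suppose that the scheme has three pathways and that a segment joins the types $-1$ and $1$. The continuous function $\psi_2/\psi_1$ then equals one somewhere inside it. We declare that point a site of type $0$, which changes neither $J$ nor $r$. Hence we may assume that the two ends of each segment have equal or neighboring types.

For a segment $[x_a,x_b]$ put $w=\ln(G_1/G_2)$. By Eq.~(\ref{eq:G}), $e^w$ is a weighted average of $e^{\DW}$, so
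\begin{equation}
W^-\le w\le W^+ .
\end{equation}
This is the only property of the potentials that we use. Define the one-way fluxes
\begin{equation}
j_i=e^{\phi x_i}\left[G_1\psi_1(x_i)+G_2\psi_2(x_i)\right],\qquad i=a,b .
\end{equation}
By Eq.~(\ref{eq:clamp}), state 1 carries the fraction $p_i=p(w-n_i\dm)$ of $j_i$, where $p(t)=1/(1+e^{-t})$. Therefore
\begin{equation}
J=j_a-j_b,\qquad J_1=p_aj_a-p_bj_b .
\label{eq:JJ1}
\end{equation}
The quantity $\epsilon=\ln(j_a/j_b)$ has the sign of $J$. Since $p_ij_i=G_1e^{\phi x_i}\psi_1(x_i)$, it equals
\[
\epsilon=\ln\frac{\psi_1(x_a)}{\psi_1(x_b)}-\phi(x_b-x_a)+\ln\frac{p_b}{p_a}.
\]
We sum this over one period, where the first term telescopes. We also sum the expression for $r$ by parts. The results are
\begin{equation}
\phi l=\sum_{\rm segments}\Big(\ln\frac{p_b}{p_a}-\epsilon\Big),\qquad
r=\sum_{\rm segments}(n_b-n_a)\,J_1 .
\label{eq:sums}
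\end{equation}
A segment whose ends have the same type contributes nothing to $r$, and it contributes $-\epsilon J\le0$ to $\phi lJ$. Such segments can be dropped when proving Eq.~(\ref{eq:goal}).

\subsection{Pairing of segments}
\label{s:pair}

For given neighbors $n<n'$, periodicity implies that there are as many ascending segments $n\to n'$ as descending segments $n'\to n$. Match them in pairs, in any way. Label the two members of a pair by $\uparrow$ and $\downarrow$, and put
\begin{equation}
\tilde d=\tfrac12(w_\uparrow-w_\downarrow),\qquad
\tilde s=\tfrac12\left[(n+n')\dm-w_\uparrow-w_\downarrow\right].
\label{eq:tilde}
\end{equation}
A tilde on $C_\pm$, $V$ or $R$ means that $(d,s)$ is replaced by $(\tilde d,\tilde s)$. The fractions $(p_a,p_b)$ are $(p_1,p_2)$ on the ascending segment and $(p_3,p_4)$ on the descending one, where
\begin{equation}
p_1=p(\tilde d+m-\tilde s),\quad p_2=p(\tilde d-m-\tilde s),\quad
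p_3=p(-\tilde d-m-\tilde s),\quad p_4=p(-\tilde d+m-\tilde s).
\end{equation}
The differences $c_\uparrow=p_1-p_2$ and $c_\downarrow=p_4-p_3$ are positive. From $p(t)=e^{t/2}/[2\cosh(t/2)]=[1+\tanh(t/2)]/2$ one finds
\begin{equation}
\frac{p_2p_4}{p_1p_3}=\frac{\tilde C_+}{\tilde C_-},\quad
p_1-p_3=\frac{\sinh(\tilde d+m)}{\tilde C_+},\quad
p_2-p_4=\frac{\sinh(\tilde d-m)}{\tilde C_-},\quad
c_\uparrow c_\downarrow=\frac{\sinh^2m}{\tilde C_+\tilde C_-}.
\label{eq:ident}
\end{equation}
According to Eq.~(\ref{eq:sums}), the pair contributes $2y$ to $\phi l$ and $2m\rho$ to $r\dm$, where
\begin{equation}
y=\tfrac12\ln\frac{\tilde C_+}{\tilde C_-}-E,\qquad E=\tfrac12(\epsilon_\uparrow+\epsilon_\downarrow),\qquad \rho=J_1^\uparrow-J_1^\downarrow .
\label{eq:y}
\end{equation}
The number $y$ may have either sign.

If $J=0$, Eq.~(\ref{eq:JJ1}) gives $\rho=c_\uparrow j_a^\uparrow+c_\downarrow j_a^\downarrow>0$, and Eq.~(\ref{eq:goal}) holds. If $J\ne0$, then $j_a+j_b=J\coth(\epsilon/2)$, so that
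\begin{equation}
\rho=\frac J2\left[p_1+p_2-p_3-p_4+c_\uparrow\coth\frac{\epsilon_\uparrow}{2}+c_\downarrow\coth\frac{\epsilon_\downarrow}{2}\right].
\end{equation}
Let $\kappa=\sinh(\epsilon_\downarrow/2)/\sinh(\epsilon_\uparrow/2)$, which is positive. The addition formula for $\sinh$ gives
\begin{equation}
\coth\frac{\epsilon_\uparrow}{2}=\frac{\cosh E+\kappa}{\sinh E},\qquad
\coth\frac{\epsilon_\downarrow}{2}=\frac{\cosh E+\kappa^{-1}}{\sinh E}.
\end{equation}
Now $J/\sinh E>0$ and $c_\uparrow\kappa+c_\downarrow/\kappa\ge2\sqrt{c_\uparrow c_\downarrow}$. Using $c_\uparrow+c_\downarrow=(p_1-p_3)-(p_2-p_4)$, we obtain
\begin{equation}
\rho\ge\frac{J}{2\sinh E}\left[(p_1-p_3)e^{E}-(p_2-p_4)e^{-E}+2\sqrt{c_\uparrow c_\downarrow}\right].
\end{equation}
Substitute Eq.~(\ref{eq:ident}) and $e^E=(\tilde C_+/\tilde C_-)^{1/2}e^{-y}$. The bracket becomes $\tilde R(y)/(\tilde C_+\tilde C_-)^{1/2}$, while $2\sinh E=\tilde V(y)/(\tilde C_+\tilde C_-)^{1/2}$. Hence there is a number $K>0$ such that
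\begin{equation}
J=K\,\tilde V(y),\qquad \rho\ge K\,\tilde R(y),
\label{eq:pair}
\end{equation}
with equality exactly when $\kappa=(c_\downarrow/c_\uparrow)^{1/2}$.

The contribution of the pair to $\lambda\phi lJ-\lambda'r\dm$ is thus at most $2K[\lambda y\tilde V(y)-\lambda'm\tilde R(y)]$. Appendix~\ref{a:ineq} shows that
\begin{equation}
\lambda\,y\tilde V(y)\le\lambda'\,m\tilde R(y)
\label{eq:elem}
\end{equation}
for all real $y$ and all $w_\uparrow,w_\downarrow\in[W^-,W^+]$. Summing over the pairs proves Eq.~(\ref{eq:goal}), and with it the bounds (\ref{eq:main}).

\subsection{Devices that approach the limit}
\label{s:sharp}

Choose neighbors $n<n'$ and a number $y>0$ with $V(y)\ne0$, and apply the load $\phi l=2y$. Place a site of type $n$ at $0$ and a site of type $n'$ at $x_*$. Take
\begin{equation}
\DW=\begin{cases}W^+,&0<x<x_*,\\ W^-,&x_*<x<l,\end{cases}\qquad
W_1=-\theta\,\DW,\qquad W_2=(1-\theta)\,\DW .
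\label{eq:device}
\end{equation}
The clamped state has a single pair of segments, with $(\tilde d,\tilde s)=(d,s)$. By Eq.~(\ref{eq:y}), $E=y_0-y$ is nonzero and independent of $x_*$.

To adjust $\kappa$, write each flux as $j_i=b_i\psi_1(x_i)$. Equality of the total currents in the two segments gives
\[
(b_a^\uparrow+b_b^\downarrow)\,\psi_1(0)=(b_b^\uparrow+b_a^\downarrow)\,\psi_1(x_*),
\qquad\text{hence}\qquad
e^{\epsilon_\uparrow}=\frac{1+b_a^\downarrow/b_b^\uparrow}{1+b_b^\downarrow/b_a^\uparrow}.
\]
As $x_*\to0$, the coefficients $b^\uparrow$ diverge and the $b^\downarrow$ stay bounded. Then $\epsilon_\uparrow\to0$ and $\kappa\to\infty$. In the same way $\kappa\to0$ as $x_*\to l$. By continuity, some $x_*$ gives $\kappa=(c_\downarrow/c_\uparrow)^{1/2}$. For this device Eq.~(\ref{eq:pair}) is an equality, and
\begin{equation}
\phi lJ=2K\,yV(y),\qquad r\dm=2K\,mR(y).
\end{equation}
Varying $y$ yields $H$ and $H_c$.

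Equation (\ref{eq:decomp}) with $N=2$ shows that finite weights approach this clamped state as $g_1,g_2\to\infty$. By Appendix~\ref{a:cont}, we may then spread the transitions over short intervals and smooth the potentials by convolution, with an arbitrarily small change in the efficiency. Smoothing preserves Eq.~(\ref{eq:range}) and does not increase the amplitudes. This completes the proof of the main result.

For $s=0$ and $\theta=1/2$, symmetry gives $x_*=l/2$. The potentials are then square waves displaced by half a period. This kind of design is known to be efficient \cite{parm99,makh04,roze05}. The new statement is that no other choice of potentials and rates does better.

\section{Efficiencies close to and far from equilibrium}

\subsection{A nonlinear Kedem--Caplan formula}

Introduce
\begin{equation}
q=\tanh\frac d2,\qquad \tau=\tanh\frac m2,\qquad \zeta=\frac{\sinh(s/2)}{\cosh(m/2)},\qquad z=\tanh\frac y2 .
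\end{equation}
Multiplication by $(1-q^2)(1-\tau^2)(1-z^2)/8$ turns $R$ into $(\tau-qz)(1-q\tau z)$. It turns $V$ into $(q\tau-z)(1-q\tau z)-(1-q^2)\zeta^2z$. With $z=\tau u$, Eq.~(\ref{eq:H}) becomes
\begin{equation}
H=\max_{0\le u\le q}h(u),\qquad
h(u)=\frac{\artanh\tau u}{\artanh\tau}\;\frac{1}{1-qu}\left[q-u-\frac{(1-q^2)\,\zeta^2u}{1-q\tau^2u}\right].
\label{eq:h}
\end{equation}
The first factor has a negative derivative with respect to $\tau>0$ when $0<u<1$. Indeed, it is the average of the decreasing sequence $u^{2k+1}$ with weights proportional to $\tau^{2k}/(2k+1)$. Its derivative is therefore a positive multiple of the covariance of $k$ and $u^{2k+1}$.

Suppose now that only the amplitudes $U_1$ and $U_2$ of the potentials are limited, so that $D\le U_1+U_2$ and $\Wb$ is free. By Eq.~(\ref{eq:h}), the best choice has $\zeta=0$ and the largest possible $q$. If the scheme contains the passive pathway, the supremum of the efficiency is
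\begin{equation}
\boxed{\ \eta^*=\max_{0\le u\le q}\ \frac{\artanh\tau u}{\artanh\tau}\,\frac{q-u}{1-qu},\qquad
q=\tanh\frac{U_1+U_2}{4T},\qquad\tau=\tanh\frac{\dm}{4T}.\ }
\label{eq:amp}
\end{equation}
Without the passive pathway, $\dm$ is replaced by $2\dm$. Only the sum of the amplitudes matters. An on-off ratchet of amplitude $2U$ has exactly the same limit as two shifted potentials of amplitude $U$.

The limit (\ref{eq:amp}) decreases strictly with $\dm$. Expanding near $u=1$ for large $D=U_1+U_2$ at fixed $\dm$ gives
\begin{equation}
1-\eta^*\simeq4\left(\frac{\sinh m}{m}\right)^{1/2}e^{-D/4T},\qquad m=\frac{\dm}{2T}.
\end{equation}
For $\dm\to\infty$ at fixed $D$, the work per fuel molecule $\eta^*\dm$ saturates at
\begin{equation}
2T\max_{0\le y\le d}\ y\tanh\frac{d-y}{2}\ \simeq\ D-2T\ln\frac DT-2T ,
\end{equation}
where the last form holds for $D\gg T$.

\subsection{Efficiencies close to equilibrium}

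We return to a prescribed range $[W^-,W^+]$. As $\dm\to0$, the function $h$ tends to $u(q-cu)/(1-qu)$, with $c=1+(1-q^2)\sinh^2(\Wb/2T)$. Its maximum has the form found by Kedem and Caplan \cite{kede65}:
\begin{equation}
\lim_{\dm\to0}H=\frac{(1-\sqrt{1-\Lambda_*})^2}{\Lambda_*},\qquad \Lambda_*=\frac{q^2}{c},\qquad
\frac{\Lambda_*}{1-\Lambda_*}=\frac{\sinh^2(D/4T)}{\cosh^2(\Wb/2T)} .
\label{eq:lin}
\end{equation}
The maximal linear response efficiency of any single device is the same increasing function of $\Lambda=\lambda_{12}^2/(\lambda_{11}\lambda_{22})$, where the $\lambda_{ij}$ are its Onsager coefficients. Hence $\Lambda\le\Lambda_*$ for every device.

The logarithmic derivative of the last expression in Eq.~(\ref{eq:lin}) with respect to $1/T$ is
\[
\frac D2\coth\frac{D}{4T}-|\Wb|\tanh\frac{|\Wb|}{2T}.
\]
It decreases strictly from $+\infty$ to $D/2-|\Wb|$ as $T$ is lowered. If $W^-\le0\le W^+$, the limit (\ref{eq:lin}) therefore improves monotonically on cooling. Otherwise it has exactly one maximum in $T$ and vanishes at both ends. For example, if $W^->0$, then $\Lambda_*\simeq e^{-W^-/T}$ at low temperature. A ratchet whose potentials neither cross nor touch thus loses its linear response efficiency as $T\to0$, whatever its rates.

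\subsection{Efficiencies far from equilibrium}

Consider the scheme with one active and one passive pathway, $(n,n')=(0,1)$. Here
\begin{equation}
\tau=\tanh\frac{\dm}{4T},\qquad \zeta=\tau\cosh\frac{\Wb}{2T}-\sinh\frac{\Wb}{2T}.
\end{equation}
\emph{If $\Wb\le0$, then $H$ decreases strictly with $\dm$. If $\Wb>0$, then $H$ exceeds its linear response value for all small $\dm>0$, and it attains its global maximum in the interval $0<\dm<2\Wb$.}

To prove this, note that $\zeta\ge0$ for $\dm\ge2\Wb$. In this range both $\zeta^2$ and $1/(1-q\tau^2u)$ increase with $\tau$. Thus $h(u)$ decreases strictly with $\tau$ wherever it is positive, and so does $H$. This settles the case $\Wb\le0$.

For $\Wb>0$ we have $\zeta^2=\sinh^2(\Wb/2T)-\tau\sinh(\Wb/T)+O(\tau^2)$, and all other factors in $h$ are even in $\tau$. At the value of $u$ that is optimal in linear response, $h$ therefore grows linearly in $\tau$. Finally, $\zeta=0$ at $\dm=2\Wb$, so $\partial_\tau h<0$ there at the optimal $u$. The maximum must lie strictly below $2\Wb$.

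The size of the gain is most easily seen at low temperature. For $T\to0$ at fixed energies,
\begin{equation}
H\ \longrightarrow\ \frac{\big[\min(\dm,W^+)-\max(0,W^-)\big]_+}{\dm},
\label{eq:lowT}
\end{equation}
where $[t]_+=\max(t,0)$. The numerator is the length of the overlap of the intervals $[0,\dm]$ and $[W^-,W^+]$. To derive this, observe that the right-hand side is the limit of $y_0/m$, and that $H\le y_0/m$ because $V<R$. If the overlap is positive, take $y=(1-\delta)y_0$ with fixed $0<\delta<1$. Both $V$ and $R$ are then dominated by the term $e^{d+m-y}/2$, so $V/R\to1$. Letting $\delta\to0$ gives Eq.~(\ref{eq:lowT}).

For $W^->0$, the expression (\ref{eq:lowT}) is largest at $\dm=W^+$, where it equals $1-W^-/W^+$. Choose $T\ll W^-\ll W^+$ and a device that is nearly optimal at this driving. Its efficiency is as close to one as we please, while Eq.~(\ref{eq:lin}) makes its linear response efficiency as small as we please. The gain from leaving equilibrium can thus span the whole interval allowed by thermodynamics.

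\subsection{Specific examples}

The three systems of Ref.~\cite{parm99} are built from a sawtooth of amplitude $U$ with its maximum at $0.1\,l$. The numbers we give for $H$ are direct evaluations of Eq.~(\ref{eq:H}).

\textbf{System A} has one active and one passive pathway, a shift of $0.65\,l$ and an offset of $0.4\,U$. This gives $W^-=U/90$ and $W^+=101U/90$. Since $\Wb>0$, the limit peaks at nonzero driving, and at low temperature it does so near $\dm=1.12\,U$. This agrees with the reported optimum at $\dm\sim U$. At $T=0.1\,U$ and $\dm=0.8\,U$ we find $H\approx0.54$. The reported efficiencies of $0.4$ to $0.5$ are therefore not far from the best possible for this range of $\DW$.

\textbf{System B} has two active pathways and $W^\pm=\pm5U/9$. Here $s=0$ at every driving, so the limit decreases with $\dm$. Any maximum at finite $\dm$ for this system comes from a choice of shapes and rates that is suboptimal near equilibrium. The range of $\DW$ contains zero, in agreement with the reported monotonic dependence of the linear response efficiency on $T$.

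\textbf{System C} has a flat upper potential, with $W^-=0.2\,U$ and $W^+=1.2\,U$. Its linear response efficiency must vanish at low temperature for every choice of rates. At $T=0.1\,U$ and $\dm=1.2\,U$, however, $H\approx0.37$, compared with reported efficiencies of order $0.02$. By Eq.~(\ref{eq:lowT}), the limit tends to $5/6$ as $T\to0$. Section~\ref{s:sharp} with $\theta=1$ shows that these values can be approached with the upper potential kept flat. A flat state is therefore no obstacle to high efficiency.

\section{Concluding remarks}

We have reduced the optimization of a two-state ratchet over two potentials and up to three rate functions to a maximization over one variable. The reduction rests on two facts. Every steady state is a limit of positive combinations of clamped states. Every clamped state splits into pairs of segments, none of which can outperform the best device with two sites.

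The result also explains the maximum far from equilibrium found in Ref.~\cite{parm99}. At fixed $D$, driving has two effects in Eq.~(\ref{eq:h}). It increases $\tau$, which lowers the efficiency of a design with $\zeta=0$. It also changes $\zeta$, which measures the mismatch between the fuel and the energy gap of the two states. Driving raises the limit only by reducing this mismatch. If the gap can be tuned to the fuel, Eq.~(\ref{eq:amp}) applies and weaker driving is always better.

Unlike the bounds of Refs.~\cite{piet16,vroy18}, our limit needs no information about the running motor. Unlike the stoichiometric bound of Ref.~\cite{bila24}, it accounts for the finite energies that couple chemistry to motion. This makes it a test of two-state descriptions of biological motors. A measured efficiency at known $\dm$ gives, through Eq.~(\ref{eq:amp}), a sharp lower bound on $D$. Observed fuel synthesis requires $D>\dm$, or $D>2\dm$ if there is no passive pathway.

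The derivation assumes one overdamped coordinate, two states, and transitions that do not displace the motor. It optimizes over the load and places no constraint on the power. The corresponding problems with bounded rates, with more states, or with rigidly coupled motors are not solved here.

\appendix

\section{The inequality for a pair of segments}
\label{a:ineq}

We prove Eq.~(\ref{eq:elem}). Expanding Eqs.~(\ref{eq:V}) and (\ref{eq:R}) gives
\begin{align}
\tfrac12V&=\sinh d\,\sinh m\,\cosh y-(\cosh d\,\cosh m+\cosh s)\sinh y,\label{eq:V2}\\
\tfrac12R&=\sinh m\,(1+\cosh d\,\cosh y)-\sinh d\,\cosh m\,\sinh y .\label{eq:R2}
\end{align}
Exchanging $w_\uparrow$ and $w_\downarrow$ reverses $\tilde d$ and preserves $\tilde s$. Combined with $y\to-y$, it leaves $y\tilde V$ and $\tilde R$ unchanged. We may therefore assume $y\ge0$.

\subsection{The extreme pair}

First let $(w_\uparrow,w_\downarrow)=(W^+,W^-)$, so that $\tilde V=V$ and $\tilde R=R$. We have
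\begin{equation}
R-V=e^{y-d+m}-e^{-y-d-m}+2\sinh m+2\cosh s\,\sinh y>0 .
\end{equation}
Using $\sinh d<\cosh d$ in Eqs.~(\ref{eq:V2}) and (\ref{eq:R2}), we also obtain
\begin{equation}
\tfrac12R\ge\sinh m+\cosh d\,\sinh(m-y),\qquad
\tfrac12V\le\cosh d\,\sinh(m-y)-\sinh y .
\end{equation}
Thus $R>0$ for $y\le m$, and $V<0$ for $y\ge m$. In the first case $yV\le yR\le mR$, and in the second $yV\le mV<mR$. Hence
\begin{equation}
yV\le mR\qquad(y\ge0).
\label{eq:second}
\end{equation}
In particular $H\le\eta^*\le1$ and $H_c\le\eta_c^*\le1$. Since $R>V$, only three combinations of signs can occur.
\begin{itemize}
\item If $V>0$ and $R>0$, then $yV\le\eta^*mR$ by the definition of $H$. Also $\eta_c^*yV\le yV\le mR$.
\item If $V\le0\le R$, both inequalities are immediate.
\item If $V<0$ and $R<0$, then $\eta_c^*yV\le mR$ by the definition of $H_c$. Also $yV\le mR\le\eta^*mR$.
\end{itemize}
This proves Eq.~(\ref{eq:elem}) for the extreme pair.

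\subsection{All other pairs}

At the other three corners of the square $[W^-,W^+]^2$ we have $\tilde d\le0$. Equations (\ref{eq:V2}) and (\ref{eq:R2}) then give $\tilde V\le0<\tilde R$, and Eq.~(\ref{eq:elem}) holds.

For the rest of the square, fix $y$ and consider
\begin{equation}
\Gamma(w_\uparrow,w_\downarrow)=\lambda\,y\tilde V-\lambda'm\,(\tilde R-2\sinh m).
\end{equation}
By Eqs.~(\ref{eq:tilde}), (\ref{eq:V2}) and (\ref{eq:R2}), $\Gamma$ is a linear combination of $e^{\pm w_\uparrow/2}$ at fixed $w_\downarrow$, and likewise with the two variables exchanged. It satisfies $\partial^2\Gamma/\partial w^2=\Gamma/4$ in each variable, so it has no positive interior maximum in either one. A positive maximum over the square must therefore lie at a corner. Equation (\ref{eq:elem}) is the statement $\Gamma\le2\lambda'm\sinh m$, whose right-hand side is nonnegative. Since it holds at the corners, it holds everywhere.

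\section{Continuity of the steady state}
\label{a:cont}

Consider Eq.~(\ref{eq:psi}) with bounded potentials and finite nonnegative measures $g_n$, with $g=\sum_ng_n\ne0$. We normalize nonnegative periodic solutions by $\max_x(\psi_1+\psi_2)=1$.

Such a solution is unique. To see this, suppose that a nonnegative solution has $\psi_1(x_0)=0$. Nonnegativity requires $J_1(x_0-)\ge0\ge J_1(x_0+)$, whereas Eq.~(\ref{eq:psi}) allows only an upward jump of $J_1$ at $x_0$. Both limits are therefore zero. For $x>x_0$ it follows that $-J_1(x)\le{\rm const}\int_{x_0}^x\psi_1\,dg$, and hence
\[
\psi_1(x)\le{\rm const}\,(x-x_0)\max_{[x_0,x]}\psi_1 .
\]
So $\psi_1$ vanishes on an interval to the right of $x_0$, and by repetition everywhere. Then $J_1=0$, which forces $\psi_2=0$ on the support of $g$. The same argument gives $\psi_2\equiv0$, and it applies equally with the states exchanged. Nonzero nonnegative solutions are thus strictly positive. Given two of them, subtract from one the largest multiple of the other that keeps it nonnegative. The difference has a zero and must vanish identically.

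Now take a sequence of models whose potentials are uniformly bounded and converge almost everywhere, and whose measures $g_n$ converge weakly on the circle to limits that are not all zero. By Eq.~(\ref{eq:psi}), the total variation of $J_\sigma$ is uniformly bounded, and
\begin{equation}
\xi\int_0^le^{W_\sigma}J_\sigma\,dx=-\phi\int_0^l\psi_\sigma\,dx .
\end{equation}
The currents are therefore uniformly bounded, and the $\psi_\sigma$ are uniformly Lipschitz. By the Arzel\`a--Ascoli and Helly theorems, every subsequence has a further subsequence along which $\psi_\sigma$ converges uniformly and $J_\sigma$ converges pointwise.

The limit solves the first equation of (\ref{eq:psi}) by dominated convergence. It solves the second because the $\psi_\sigma$ converge uniformly and the measures converge weakly. By uniqueness it is the steady state of the limiting model. Consequently $J$ and $r=\sum_nn\int(e^{n\dm}\psi_1-\psi_2)\,dg_n$ converge along the whole sequence.

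Any set of rates is a weak limit of finite sums of point masses at distinct positions, as needed in Sec.~\ref{s:clamp}. Conversely, point masses and square waves are limits of smooth rates and potentials, as needed in Sec.~\ref{s:sharp}.

\end{document}
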